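\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\II}{\mathbb{I}}
\newcommand{\ud}{U_\delta}
\newcommand{\cc}{\overline{C}_\delta}
\newcommand{\dhat}{\widehat{\delta}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\vol}{\mathrm{V}}

\title[Exact upper bound for copulas: a short proof]{A short proof of the exact upper bound for copulas with a given diagonal section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the formula of Kokol Bukov\v{s}ek, Moj\v{s}kerc and Stopar for the pointwise supremum of all bivariate copulas with a given diagonal section. The bound follows by comparing the volumes of two growing rectangles, and the copula that attains it is a sum of two minima of increasing functions. The same argument applies to curvilinear sections.
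\end{abstract}

\maketitle

\section{Introduction}

When the dependence between two random variables is only partly known, one would like to have sharp bounds for all copulas compatible with the available information. A classical instance is that of a known diagonal section $\delta(t)=C(t,t)$. For two uniform random variables, this amounts to knowing the distribution of their maximum.

The study of copulas with a given diagonal section goes back to Bertino \cite{Be77} and to Fredricks and Nelsen \cite{FrNe97}. There is a smallest such copula, the Bertino copula \cite{FrNe02}, but in general no greatest one. Nelsen, Quesada-Molina, Rodr\'iguez-Lallena and \'Ubeda-Flores \cite{NQRU08} found the pointwise supremum for special diagonals and left the general case open. It was settled by Kokol Bukov\v{s}ek, Moj\v{s}kerc and Stopar \cite[Theorem~3.6]{KMS}, whose formula involves the total variation of $t-\delta(t)$. Ouyang, Sun and Zhang \cite{OSZ} then extended the formula to curvilinear sections.

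These are the two proofs known to us, and they follow the same plan. To prove the bound, both pass to a partition along which the function alternately rises and falls, and add up the volumes of several families of rectangles fitted to that partition. To show that the bound is attained, both prove that a minimum of three functions is $2$-increasing. This is done in \cite{KMS} by a lemma of Durante and Jaworski \cite{DuJa}, and in \cite{OSZ} by distinguishing three types of rectangles and several subcases.

The goal of this paper is to simplify both halves of the proof. For the bound, we observe that a vertical section of any admissible copula expresses $t-\delta(t)$ as a difference of two increasing functions. This estimates the total variation at once, with no partition to construct. For attainment, we write the extremal copula as a sum of two terms of the form $\min\{f(x),g(y)\}$ with $f$ and $g$ increasing. Each such term is $2$-increasing, so neither a lemma nor a case analysis is needed.

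The formula and the extremal copula are due to \cite{KMS}. The functions $N(t)$ and $t-P(t)$ used below also appear there, as $f_1^\delta$ and $f_2^\delta$, together with their monotonicity and Lipschitz properties. Building copulas as mixtures of copulas with distorted arguments is a known device; see Li, Yuen and Yang \cite{LYY}. Closest to our construction is that of Ansari \cite{An26}, who obtains a random vector with a prescribed law of the maximum by dividing this law among the coordinates and then using monotone couplings. For two uniform marginals he divides $\delta$ into equal halves, whereas our copula corresponds to the division $\delta(t)=N(t)+(t-P(t))$. Our contribution is the proof of Proposition~\ref{pr:bound} and the representation \eqref{eq:U} of the extremal copula.

Section~\ref{sec:pre} fixes the notation and Section~\ref{sec:cop} proves the theorem. Section~\ref{sec:curve}, which is not needed for the main result, carries the proof over to curvilinear sections.

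\section{Preliminaries}\label{sec:pre}

We write $\II=[0,1]$, $x\land y=\min\{x,y\}$ and $x\lor y=\max\{x,y\}$. The word \emph{increasing} is meant in the weak sense.

\begin{definition}
A function $C\colon\II^2\to\II$ is a \emph{copula} if
\begin{itemize}
\item[(i)] it is \emph{grounded}: $C(t,0)=C(0,t)=0$ for all $t\in\II$;
\item[(ii)] it has \emph{uniform marginals}: $C(t,1)=C(1,t)=t$ for all $t\in\II$;
\item[(iii)] it is \emph{$2$-increasing}: every rectangle $R=[a,b]\times[c,d]\subseteq\II^2$ has volume
\[
\vol_C(R)=C(b,d)-C(a,d)-C(b,c)+C(a,c)\ge0.
\]
\end{itemize}
\end{definition}

Volumes add when a rectangle is cut along a horizontal or vertical line. Hence, for a copula, a larger rectangle has at least as large a volume. In particular, $C(x,y)\le x\land y$.

The \emph{diagonal section} of a copula $C$ is the function $\delta(t)=C(t,t)$. It is increasing and $2$-Lipschitz, with $0\le\delta(t)\le t$ and $\delta(1)=1$ (see \cite{FrNe97}). All we shall use is that the function $\dhat(t)=t-\delta(t)$ therefore satisfies
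\begin{equation}\label{eq:dhat}
0\le\dhat(t)\le t,\qquad \dhat(1)=0,\qquad \dhat\text{ is $1$-Lipschitz}.
\end{equation}

\begin{definition}
For a diagonal section $\delta$ and $x,y\in\II$, let
\[
\cc(x,y)=\sup\{C(x,y)\colon C\text{ is a copula with diagonal section }\delta\}.
\]
\end{definition}

\begin{definition}
The \emph{total variation} $\tv_x^y(f)$ of a function $f$ on $[x,y]$ is the supremum of the sums $\sum_{i=1}^n|f(t_i)-f(t_{i-1})|$ over all partitions $x=t_0\le\dots\le t_n=y$.
\end{definition}

Total variation is additive over adjacent intervals. Moreover, if $p$ and $q$ are increasing on $[x,y]$, then the triangle inequality and telescoping give
\begin{equation}\label{eq:tv}
\tv_x^y(p-q)\le\big(p(y)-p(x)\big)+\big(q(y)-q(x)\big).
\end{equation}

\section{Copulas with a given diagonal section}\label{sec:cop}

Fix a diagonal section $\delta$. We begin with the bound and then exhibit a copula that attains it.

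\begin{proposition}\label{pr:bound}
If $C$ is a copula with diagonal section $\delta$ and $0\le x\le y\le1$, then
\begin{equation}\label{eq:bound}
C(x,y)\le\min\Big\{x,\ y-\tfrac12\big(\dhat(x)+\dhat(y)+\tv_x^y(\dhat)\big)\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
For $t\in[x,y]$ put
\begin{align*}
p(t)&=\vol_C([x,1]\times[0,t])=t-C(x,t),\\
q(t)&=\vol_C([x,t]\times[0,t])=\delta(t)-C(x,t).
\end{align*}
Both rectangles grow with $t$, so $p$ and $q$ are increasing. Since $p-q=\dhat$, $p(x)=\dhat(x)$ and $q(x)=0$, inequality \eqref{eq:tv} gives
\[
\tv_x^y(\dhat)\le p(y)+q(y)-\dhat(x)=2\big(y-C(x,y)\big)-\dhat(y)-\dhat(x).
\]
Together with $C(x,y)\le x$, this is \eqref{eq:bound}.
\end{proof}

For the construction we use the Jordan decomposition $\dhat=P-N$, where
\[
P(t)=\tfrac12\big(\tv_0^t(\dhat)+\dhat(t)\big),\qquad
N(t)=\tfrac12\big(\tv_0^t(\dhat)-\dhat(t)\big).
\]
By \eqref{eq:dhat} we have $N\le P$ and $N(1)=P(1)$. For $s\le t$ we also have
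\[
|\dhat(t)-\dhat(s)|\le\tv_s^t(\dhat)\le t-s,
\]
so the increments of $P$ and $N$ over $[s,t]$ lie between $0$ and $t-s$. Thus
\begin{equation}\label{eq:four}
N(t),\quad P(t),\quad t-N(t),\quad t-P(t)\quad\text{are increasing and vanish at }t=0.
\end{equation}

\begin{theorem}\label{th:U}
The function
\begin{equation}\label{eq:U}
\ud(x,y)=\min\{N(x),\,P(y)\}+\min\{x-N(x),\,y-P(y)\}
\end{equation}
is a copula with diagonal section $\delta$. It gives equality in \eqref{eq:bound} for all $x\le y$.
\end{theorem}

\begin{proof}
If $f$ and $g$ are increasing, then $\min\{f(x),g(y)\}$ is $2$-increasing, because the volume it assigns to $[a,b]\times[c,d]$ is the length of $[f(a),f(b)]\cap[g(c),g(d)]$. So by \eqref{eq:four}, $\ud$ is $2$-increasing and grounded, and $0\le\ud(x,y)\le x$. Since $N(1)=P(1)$, \eqref{eq:four} also gives
\[
\ud(x,1)=N(x)+\big(x-N(x)\big)=x,\qquad \ud(1,y)=P(y)+\big(y-P(y)\big)=y.
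\]
Hence $\ud$ is a copula.

If $x\le y$, then $N(x)\le P(x)\le P(y)$. The first minimum in \eqref{eq:U} is therefore $N(x)$, and
\[
\ud(x,y)=\min\{x,\ y-P(y)+N(x)\}.
\]
This is the right-hand side of \eqref{eq:bound}, because $P(y)-N(x)=\frac12\big(\dhat(x)+\dhat(y)+\tv_x^y(\dhat)\big)$. Taking $y=x$ gives $\ud(x,x)=x-\dhat(x)=\delta(x)$.
\end{proof}

The main theorem follows immediately.

\begin{theorem}[{\cite[Theorem~3.6]{KMS}}]\label{th:main}
For every diagonal section $\delta$ and all $x,y\in\II$,
\[
\cc(x,y)=\min\Big\{x,\ y,\ \max\{x,y\}-\tfrac12\big(\dhat(x)+\dhat(y)+\tv_{x\land y}^{x\lor y}(\dhat)\big)\Big\}.
\]
The supremum is attained by $\ud$ when $x\le y$, and by its transpose when $x\ge y$.
\end{theorem}

\begin{proof}
For $x\le y$ combine Proposition~\ref{pr:bound} and Theorem~\ref{th:U}. Interchanging the arguments of a copula gives a copula with the same diagonal section. So $\cc$ is symmetric, as is the right-hand side, and the case $x\ge y$ follows.
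\end{proof}

\begin{remark}
The copula \eqref{eq:U} agrees with the one in \cite[Theorem~3.3]{KMS} on the whole square. Indeed, expanding the sum gives
\[
\ud(x,y)=\min\{x,\ y,\ y-P(y)+N(x),\ x-N(x)+P(y)\}.
\]
With $m=x\land y$, the last entry is at least $m-N(m)+P(m)\ge m$ by \eqref{eq:four}, so it can be dropped. What remains is the formula of \cite{KMS}.
\end{remark}

\section{Copulas with a given curvilinear section}\label{sec:curve}

The same proof gives the theorem of Ouyang, Sun and Zhang. Let $\phi$ be an increasing bijection of $\II$, and let $\Gamma(t)=C_0(t,\phi(t))$ for some copula $C_0$. We state the result for points on or above the graph of $\phi$. For the other points, interchange the two variables, which replaces $\phi$ by $\phi^{-1}$ and $\Gamma$ by $\Gamma\circ\phi^{-1}$.

\begin{theorem}[\cite{OSZ}]
Let $e=\phi-\Gamma$ and $0\le x\le z\le1$. Among all copulas $C$ with $C(t,\phi(t))=\Gamma(t)$ for all $t\in\II$, the largest value of $C(x,\phi(z))$ is
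\begin{equation}\label{eq:curve}
\min\Big\{x,\ \phi(z)-\tfrac12\big(e(x)+e(z)+\tv_x^z(e)\big)\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
For the bound, repeat the proof of Proposition~\ref{pr:bound} on $[x,z]$ with
\[
p(t)=\vol_C([x,1]\times[0,\phi(t)]),\qquad q(t)=\vol_C([x,t]\times[0,\phi(t)]).
\]
Here $p(t)=\phi(t)-C(x,\phi(t))$, $p-q=e$ and $q(x)=0$.

For attainment, note that $e\ge0$ and $e(0)=e(1)=0$. The functions $\Gamma(t)$ and $t+e(t)=1-\vol_{C_0}([t,1]\times[\phi(t),1])$ are increasing. Define the increasing functions $P$ and $N$ as before, with $e$ in place of $\dhat$. Applying \eqref{eq:tv} to $e=\phi-\Gamma$ shows that $\phi-P$ is increasing. Applying it to $e(t)=(t+e(t))-t$ shows that $t-N(t)$ is increasing. As in the proof of Theorem~\ref{th:U}, the formula
\[
U(x,\phi(z))=\min\{N(x),\,P(z)\}+\min\{x-N(x),\,\phi(z)-P(z)\},\qquad x,z\in\II,
\]
now defines a copula, which equals $\min\{x,\phi(z)-P(z)+N(x)\}$ when $x\le z$. This is \eqref{eq:curve}, and for $z=x$ it reduces to $\min\{x,\Gamma(x)\}=\Gamma(x)$.
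\end{proof}

\begin{thebibliography}{9}

\bibitem{An26}
J.~Ansari, \emph{Couplings with prescribed maxima: A short proof of the quasi-copula characterization}, arXiv:2610.30642.

\bibitem{Be77}
S.~Bertino, \emph{Sulla dissomiglianza tra mutabili cicliche}, Metron \textbf{35} (1977), 53--88.

\bibitem{DuJa}
F.~Durante and P.~Jaworski, \emph{Absolutely continuous copulas with given diagonal sections}, Comm. Statist. Theory Methods \textbf{37} (2008), 2924--2942.

\bibitem{FrNe97}
G.~A. Fredricks and R.~B. Nelsen, \emph{Copulas constructed from diagonal sections}, Distributions with Given Marginals and Moment Problems, Kluwer, Dordrecht, 1997, pp.~129--136.

\bibitem{FrNe02}
G.~A. Fredricks and R.~B. Nelsen, \emph{The Bertino family of copulas}, Distributions with Given Marginals and Statistical Modelling, Kluwer, Dordrecht, 2002, pp.~81--91.

\bibitem{KMS}
D.~Kokol Bukov\v{s}ek, B.~Moj\v{s}kerc, and N.~Stopar, \emph{Exact upper bound for copulas with a given diagonal section}, arXiv:2308.02220.

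\bibitem{LYY}
L.~Li, K.~C. Yuen, and J.~Yang, \emph{Distorted Mix Method for constructing copulas with tail dependence}, Insurance Math. Econom. \textbf{57} (2014), 77--89.

\bibitem{NQRU08}
R.~B. Nelsen, J.~J. Quesada-Molina, J.~A. Rodr\'iguez-Lallena, and M.~\'Ubeda-Flores, \emph{On the construction of copulas and quasi-copulas with given diagonal sections}, Insurance Math. Econom. \textbf{42} (2008), 473--483.

\bibitem{OSZ}
Y.~Ouyang, Y.~Sun, and H.-P. Zhang, \emph{On the pointwise supremum of the set of copulas with a given curvilinear section}, arXiv:2412.20629.

\end{thebibliography}

\end{document}
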